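\documentclass{article}

\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cost}{\mathsf{cost}}

\title{Universal Posets, Comparability Labels, and Large Antichains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamkins asked how small a poset can be if it contains every $n$-element poset
as an induced subposet. Counting gives a lower bound of $2^{n/4-o(n)}$, and a
recent construction of Balogh, Garcia, and Sales has size $2^{n/2+o(n)}$. We
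show that the counting bound is attained for all posets of width at least
$n/2$, whatever their height. More precisely, for every $w \geq n/2$, the
smallest poset containing all $n$-element posets of width at least $w$ has size
$2^{w(n-w)/n + o(n)}$. For $w < n/2$ we obtain the upper bound
$2^{(n-w)/2+o(n)}$, so the question for unrestricted width is not settled here.
The proof assigns each comparison to one or both of its endpoints at random, and
pays for the duplicated comparisons by compressing along a matching.
\end{abstract}

\section{Introduction}

A poset $Q$ is \emph{universal} for a family of posets if each member $P$ has an
\emph{embedding} into $Q$, meaning a map $\phi$ with $x \leq_P y \iff \phi(x)
\leq_Q \phi(y)$. One can think of $\phi(x)$ as a label of $\log |Q|$ bits, with
the comparison of two elements determined by their labels. How short can these
labels be? Suppose first that $P$ has $n/2$ lower elements and $n/2$ upper
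elements, and that every comparison goes from a lower element to an upper one.
Give each of the $n^2/4$ bits describing $P$ to one of the two elements it
concerns, so that each element stores about $n/4$ bits. The resulting relation
on labels has no chain of three elements, so it is a partial order, and counting
shows that its size is essentially optimal.

Now allow a few comparisons within each half, such as $x < x'$ below and $y' <
y$ above. Suppose that the pairs $xy$, $x'y'$, $xy'$, $x'y$ are stored by $x$,
$x'$, $y'$, $y$, respectively. Then there are four labels asserting
\[
  x < x' < y' < y \qquad\text{and}\qquad x \not< y ,
\]
in which each of the four assertions is made by two labels that occur together
in some poset. No transitive relation agrees with all four. Thus comparisons
that cost almost nothing to describe can invalidate the whole labeling.

This is the difficulty in Hamkins' question \cite{Ham10} on the minimum size of
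a poset that is universal for all $n$-element posets. Bonamy, Esperet,
Groenland, and Scott \cite{BEGS21} proved that $n/4+o(n)$ bits suffice when the
relation on labels need not be transitive. With transitivity, Bastide,
Groenland, and Nenadov \cite{BGN25} achieved $2n/3+o(n)$ bits, and Balogh,
Garcia, and Sales \cite{BGS26} achieved $n/2+o(n)$. We prove that transitivity
has no first-order cost as soon as half of the elements form an antichain. The
other elements may be ordered arbitrarily.

\subsection{Results}

The \emph{width} of a poset is the size of its largest antichain. Write $u(n,w)$
for the minimum size of a poset that is universal for the $n$-element posets of
width at least $w$. Hamkins' question asks for $u(n,1)$.

\subparagraph*{Wide posets.} We determine the exponent throughout the range $w
\geq n/2$.

\begin{theorem}
\label{thm:main}
For every $\eta > 0$, all sufficiently large $n$, and all $n/2 \leq w \leq n$,
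\[
  \frac{w(n-w)}{n} \;\leq\; \log u(n,w) \;\leq\; \frac{w(n-w)}{n} + \eta n .
\]
In particular, $u(n,\lceil n/2 \rceil) = 2^{n/4+o(n)}$.
\end{theorem}

For comparison, the argument of \cite{BGN25} embeds these posets into a Boolean
lattice of dimension $n-w+O(\log n)$. At $w = n/2$, both that bound and the
bound of \cite{BGS26} give twice the correct exponent.

\subparagraph*{Narrower posets.} Below $n/2$ we get an upper bound that
interpolates between Theorem \ref{thm:main} and the theorem of \cite{BGS26}. It
matches the lower bound only for $w = n/2-o(n)$.

\begin{corollary}
\label{cor:narrow}
For $1 \leq w \leq n/2$, we have $n/4 - o(n) \leq \log u(n,w) \leq (n-w)/2 +
o(n)$.
\end{corollary}

\subparagraph*{Transitive labelings.} The proof has two ingredients. Lemma
\ref{lem:order} gives a condition, stated in terms of which element stores which
comparison, under which the labels form a poset. Lemma \ref{lem:view} meets this
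condition with labels of optimal length. To do so it stores some comparisons
twice, and it recovers the loss from pairs of elements whose two comparisons
with a third element have only three joint outcomes.

\subsection{Other Related Work}

\paragraph*{Graph labeling.} Dividing the adjacency matrix among the vertices
goes back to Moon's induced-universal graphs \cite{Moon65}. Kannan, Naor, and
Rudich \cite{KNR92} related such graphs to labeling schemes. The labeling of
\cite{BEGS21} matches the count of $2^{n^2/4+o(n^2)}$ posets due to Kleitman and
Rothschild \cite{KR75}.

\paragraph*{Universal posets.} The closest work is \cite{BGS26}, and we take
three ideas from it: labels consisting of truncated down-sets and up-sets, a
regular partition that refines the intervals of a linear extension, and the
triangle-freeness of the pairs of intermediate density. That paper credits
\cite{BEGS21} with a similar use of regularity. Saving bits along a fixed chain
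decomposition is an idea used in \cite{BGN25}, and our compression along a
matching is a variant of it.

\subsection{Notation}

Logarithms have base 2, $H$ is the binary entropy function, and $[n] =
\{1,\dotsc,n\}$. For $X \subseteq [n]$ we put $\mu(X) = |X|/n$. The
\emph{relation} between two distinct elements of a poset is one of $<$, $>$, and
``incomparable''. A \emph{matching} on a set is any collection of disjoint pairs
of its elements, and the two members of a pair are \emph{partners}.

\section{Labels and Universal Posets}

We begin by describing which comparisons each element stores.

\begin{definition}
A \emph{view} $K$ assigns to each $v \in [n]$ a set $K(v) \subseteq [n]$
containing $v$. We say that $v$ \emph{sees} the elements of $K(v)$. A
\emph{blind cycle} is a cyclic sequence of at least two distinct elements, none
of which sees the next one.
\end{definition}

Fix a view $K$ and disjoint sets $I, J^-, J^+ \subseteq [n]$, and let $J = J^-
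\cup J^+$.

\begin{definition}
\label{def:label}
For a poset $P$ on $[n]$, the \emph{label} $\ell_P(v)$ consists of:
\begin{enumerate}
\item the \emph{name} $v$ and the number of elements below $v$;
\item the sets $D = \{x \in K(v) : x \leq_P v\}$ and $U = \{x \in K(v) : v
  \leq_P x\}$;
\item for each $A \in \{I,J^-,J^+\}$, a flag ``below $A$'' that is set iff $v
  <_P a$ for some $a \in A$, and a flag ``above $A$'' that is set iff $a <_P v$
  for some $a \in A$.
\end{enumerate}
\end{definition}

The example in the introduction contains the blind cycle $x,y',x',y$. The next
lemma says that it is enough to control such cycles.

\begin{lemma}
\label{lem:order}
Suppose every blind cycle of $K$ contains two elements of $I$ or two elements of
$J$. Let $\cC$ be a set of posets on $[n]$, in each of which $I,J^-,J^+$ are
antichains and every element of $J^-$ is below every element of $J^+$. Then the
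set $\{\ell_P(v) : P \in \cC, v \in [n]\}$ has a partial order under which every
$\ell_P$, $P \in \cC$, is an embedding.
\end{lemma}
\begin{proof}
Draw an arc from $\ell_Q(v)$ to $\ell_Q(v')$ whenever $Q \in \cC$ and $v <_Q
v'$. The number in item 1 increases along each arc, so reachability is a partial
order, and each $\ell_P$ preserves order. It remains to consider a directed path
\[
  \ell_P(x) = a_0, a_1, \dotsc, a_t = \ell_P(y)
\]
and prove that $x \leq_P y$. Let $v_j$ be the name of $a_j$.

Each arc comes from a single poset. Hence, if $v_{j+1} \in A$ or $a_{j+1}$ has
the flag ``below $A$'', then $a_j$ has that flag. It follows that if $v_k \in A$
then all earlier labels have the flag ``below $A$'', and by symmetry all later
labels have the flag ``above $A$''. Since our three sets are antichains, each of
them contains $v_j$ for at most one index $j$.

Suppose $v_j \in J^-$ and $v_k \in J^+$. No label with a name in $J^+$ has the
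flag ``below $J^-$'', so $j<k$. Either $x = v_j$ or $a_0$ has the flag ``below
$J^-$'', so $x \leq_P z^-$ for some $z^- \in J^-$. Likewise $z^+ \leq_P y$ for
some $z^+ \in J^+$. Then $x \leq_P z^- <_P z^+ \leq_P y$, as required.

Otherwise $T = \{v_0,\dotsc,v_t\}$ has at most one element of $I$ and at most
one of $J$, so it contains no blind cycle. Thus the digraph on $T$ with an arc
from $v$ to each element that $v$ does not see is acyclic. A source $z = v_j$ of
this digraph is seen by all of $T$. The element $z$ lies in both sets $D$ and
$U$ of $a_j$. Since every name on the path sees $z$, membership of $z$ in $D$
passes forward along each arc, and membership in $U$ passes backward. At the two
ends we obtain $x \leq_P z \leq_P y$.
\end{proof}

\section{Distributing the Edges of a Triangle-Free Graph}
\label{sec:graph}

In Section \ref{sec:wide}, the comparisons that are expensive to store will be
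the edges of a triangle-free graph. Here we construct a view for such a graph.

Let $G$ be a triangle-free graph on $[n]$ with an independent set $I$ of size $w
\geq n/2$. Put
\[
  \alpha = w/n, \qquad s = 1-\alpha, \qquad \lambda = \alpha s .
\]
We will repeatedly use
\begin{equation}
\label{eq:basic}
  s \leq 2\lambda \qquad\text{and}\qquad \alpha - \lambda = \alpha^2 \geq \lambda .
\end{equation}

\begin{definition}
\label{def:heavy}
Repeatedly delete a vertex of $G$ whose current degree is at most $\lambda n$.
The remaining set $W$ is the \emph{core}. It does not depend on the order of
deletion, and it may be empty. A vertex of $W \setminus I$ is \emph{heavy} if it
has more than $w/2$ neighbors in $W \cap I$. We write $Z$ for the set of heavy
vertices.

Given a matching on $Z$ and a view $K$, let $\cost(v)$ be the number of
neighbors of $v$ that $v$ sees, except that two partners who are both among
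these neighbors count for $8/5$ together.
\end{definition}

\begin{lemma}
\label{lem:view}
Let $n$ be larger than an absolute constant. Fix a matching on $Z$, and let $J
\subseteq Z$ be the set of unmatched vertices. There is a view such that:
\begin{enumerate}
\item every blind cycle contains two elements of $I$ or two elements of $J$; and
\item $\cost(v) \leq \lambda n + n^{2/3}$ for every $v$.
\end{enumerate}
\end{lemma}

\subsection{An Inequality}

The following calculation will bound the cost of the vertices in $I$.

\begin{proposition}
\label{prop:inequality}
Let $\lambda > 0$, and let $a,z,h,e,m,t,u \geq 0$ satisfy
\[
  m \leq t, \qquad t+h \leq u \leq \lambda, \qquad a \leq \lambda - m, \qquad
  a+z+h+e \leq 2\lambda - u .
\]
Then
\[
  ma + th + \frac{4t-\lambda}{5}\, z + (2u-\lambda)\, e \;\leq\; \lambda u .
\]
\end{proposition}
\begin{proof}
By homogeneity we may assume $\lambda = 1$. If $u \leq 1/4$, the coefficients of
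$z$ and $e$ are nonpositive, and $ma+th \leq t+h \leq u$.

Suppose $u > 1/4$, and let $c = \max\{(4u-1)/5,\, 2u-1\} > 0$. The left side is
at most
\[
  ma+th+c(2-u-a-h) = c(2-u) + (m-c)a + (t-c)h .
\]
We claim that $(m-c)a+(t-c)h \leq (1+u-2c)^2/8$. This is clear if $t \leq c$.
Otherwise $c < t \leq u \leq (1+c)/2$. The function $x \mapsto (x-c)(1-x)$
increases on $[c,(1+c)/2]$, so $(m-c)a \leq (t-c)(1-t)$, whether or not $m > c$.
Using $h \leq u-t$ and the AM--GM inequality, we get
\[
  (m-c)a+(t-c)h \leq (t-c)(1+u-2t) \leq \frac{(1+u-2c)^2}{8} .
\]
Finally,
\[
  c(2-u) + \frac{(1+u-2c)^2}{8} - u =
  \begin{cases}
    -\frac{7}{8}(1-u)^2 & \text{if } c = 2u-1, \\[2pt]
    -\frac{1}{200}(151u^2-118u+31) & \text{if } c = (4u-1)/5 .
  \end{cases}
\]
Both expressions are nonpositive, the second because $118^2 < 4 \cdot 151 \cdot
31$.
\end{proof}

\subsection{A Random View}

\begin{proof}[Proof of Lemma \ref{lem:view}]
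A vertex outside the core sees exactly the vertices that were present just
before its deletion. Its cost is at most $\lambda n$. A vertex in the core sees
itself, all its non-neighbors in the core, and a set of neighbors in the core
that we specify below. For the rest of this proof, $N(v)$ is the neighborhood of
$v$ in $G[W]$.

Partition $W \setminus I$ into $Z$, $L$, and $M$, where $M$ consists of the
vertices with no neighbor in $W \cap I$, and $L$ of the remaining vertices that
are not heavy. Any two heavy vertices have a common neighbor, so $Z$ is
independent. Each vertex of $M$ has more than $\lambda n \geq sn/2$ neighbors,
all outside $I$. So any two of them have a common neighbor, and $M$ is
independent too.

Let $m = \mu(M)$, and for $y \in W \cap I$ define
\[
  u_y = s - \mu(N(y)), \qquad t_y = s - \mu(Z \cup N(y)) .
\]
The set $Z \cup N(y)$ avoids $I \cup M$, and $\mu(N(y)) > \lambda$. Therefore
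\begin{equation}
\label{eq:mtu}
  m \leq t_y \leq u_y \leq s - \lambda \leq \lambda .
\end{equation}
Let $b = \frac45 \mu(Z \setminus J) + \mu(L)$. If $b \leq \lambda$, let $r$ be
the largest number in $[0,1]$ with $b + r\mu(J) \leq \lambda$. If $b > \lambda$,
let $r = 0$. In both cases,
\begin{equation}
\label{eq:r}
  (1-r)\mu(J) \leq \max\{0,\, b+\mu(J)-\lambda\} \leq \max\{0,\, s-m-\lambda\} .
\end{equation}

The neighbors seen in the core are exactly those given by the following rules.
Random choices are independent, with the one exception stated in rule 4.
\begin{enumerate}
\item Each vertex of $(Z \setminus J) \cup L$ sees all its neighbors in $W
  \setminus I$.
\item If $b \leq \lambda$, each vertex of $M$ sees all its neighbors in $(Z
  \setminus J) \cup L$.
\item For each edge $vx$ with $v \in M$ and $x \in J$: with probability $r$, $v$
  sees $x$, and otherwise $x$ sees $v$.
\item For each edge $xy$ with $y \in I$: with probability $p_{xy}$, $x$ sees
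  $y$, and otherwise $y$ sees $x$. Here
  \[
    \alpha\, p_{xy} =
    \begin{cases}
      \lambda - (1-r)m & \text{if } x \in J, \\
      \lambda - t_y & \text{if } x \in Z \setminus J, \\
      2(\lambda - u_y) & \text{if } x \in L .
    \end{cases}
  \]
  Two partners that are both adjacent to $y$ use the same random choice for $y$.
\end{enumerate}
By \eqref{eq:mtu}, $0 \leq p_{xy} \leq 2\lambda/\alpha = 2s \leq 1$.

\begin{claim}
For every outcome, each blind cycle contains two elements of $I$ or two of $J$.
\end{claim}
\begin{proof}[Proof of claim]
Consider a blind cycle with at most one element of each set. It lies in the
core, since otherwise its first deleted vertex would see all the others. Thus
its consecutive vertices are adjacent in $G$. On every edge of the core at least
one endpoint sees the other, and $G$ is triangle-free, so the cycle has length
at least 4.

Every edge of the cycle meets $I \cup J$. Indeed, if $b \leq \lambda$, any two
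core vertices outside $I \cup J$ see each other, by rules 1 and 2 and the
independence of $M$. If $b > \lambda$, then $r=0$ and every vertex of $M$ is
seen by the whole core, so the cycle avoids $M$, and rule 1 applies to the rest.

The cycle must therefore have length exactly 4, with opposite vertices $y \in I$
and $x \in J$. The predecessor of $x$ is adjacent to both $x$ and $y$, so it
lies outside $Z$, $I$, and $M$. It belongs to $L$ and sees $x$ by rule 1, a
contradiction.
\end{proof}

\begin{claim}
Every vertex of the core has expected cost at most $\lambda n$.
\end{claim}
\begin{proof}[Proof of claim]
We divide all costs by $n$.

\emph{Vertices of $M$.} The cost is 0 if $b > \lambda$. Otherwise each matched
pair contributes at most $8/(5n)$, and the expectation is at most $b + r\mu(J)
\leq \lambda$.

\emph{Vertices of $J$.} Rule 3 contributes at most $(1-r)m$ in expectation, and
rule 4 at most $\lambda-(1-r)m$.

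\emph{Vertices of $(Z \setminus J) \cup L$.} For such a vertex $x$, let $\delta
= \mu(N(x) \setminus I)$. It has at least one neighbor $y \in I$, and for every
such $y$ the sets $N(x)$ and $N(y)$ are disjoint. Hence $\delta \leq u_y$. If $x
\in L$, then $x$ has at most $\alpha n/2$ neighbors in $I$, so its expected cost
is at most
\[
  \delta + \frac{\alpha}{2} \cdot \frac{2(\lambda-\delta)}{\alpha} = \lambda .
\]
If $x \in Z \setminus J$, then $N(x)$ also avoids $Z$, so $\delta \leq t_y$. The
expected cost is at most $\delta + \alpha \cdot (\lambda-\delta)/\alpha =
\lambda$.

\emph{Vertices of $I$.} Fix $y \in W \cap I$, and write $t = t_y$ and $u = u_y$.
Split $N(y)$ into four sets:
\begin{itemize}
\item the vertices of $J$, of measure $\sigma$;
\item the matched vertices whose partner is in $N(y)$, of measure $z$;
\item the matched vertices whose partner is not in $N(y)$, of measure $h$;
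\item the vertices of $L$, of measure $e$.
\end{itemize}
Then $\sigma+z+h+e = s-u$. Put $a = (1-r)\sigma$. The partners of the third set
lie in $Z \setminus N(y)$, so $t+h \leq u$. By \eqref{eq:basic}, \eqref{eq:mtu},
and \eqref{eq:r}, we have $m \leq t$, $u \leq \lambda$, $a \leq \lambda-m$, and
$a+z+h+e \leq 2\lambda-u$. Also $\lambda > 0$, since $y$ has a neighbor. These
are the hypotheses of Proposition \ref{prop:inequality}.

Let $C$ be the expected cost of $y$. By rule 4 and $\alpha-\lambda = \alpha^2$,
\begin{align*}
  \alpha C
  &= \bigl(\alpha^2+(1-r)m\bigr)\sigma + (\alpha^2+t)\bigl(\tfrac45 z+h\bigr)
     + (\alpha^2+2u-\lambda)e \\
  &= \alpha^2 s - \alpha^2\bigl(u+\tfrac15 z\bigr) + ma
     + t\bigl(\tfrac45 z+h\bigr) + (2u-\lambda)e .
\end{align*}
Since $\alpha^2 s = \alpha\lambda$ and $\alpha^2 \geq \lambda$, the proposition
gives
\[
  \alpha(C-\lambda) \leq ma+th+\frac{4t-\lambda}{5}\,z+(2u-\lambda)e-\lambda u
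  \leq 0 . \qedhere
\]
\end{proof}

The cost of a core vertex is a constant plus a sum of at most $n$ independent
random variables in $[0,2]$, where a shared choice in rule 4 counts as one
variable. By Hoeffding's inequality \cite{Hoe63}, it exceeds its expectation by
$n^{2/3}$ with probability at most $\exp(-n^{1/3}/2)$. A union bound over the
vertices shows that some outcome has both required properties.
\end{proof}

\section{Universal Posets for Wide Posets}
\label{sec:wide}

We now extract a triangle-free graph from a poset and apply the two lemmas. For
a poset with an antichain $I$, let $S^-$ be the set of elements strictly below
some element of $I$, and let $S^+$ be the complement of $S^- \cup I$. Both $S^-$
and $S^- \cup I$ are down-sets.

\subsection{Preliminaries on Regular Partitions}

The \emph{density} of disjoint vertex sets $A,B$ in a graph is $d(A,B) =
e(A,B)/(|A||B|)$. The pair is \emph{$\gamma$-regular} if $|d(A',B')-d(A,B)| <
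\gamma$ for all $A' \subseteq A$ and $B' \subseteq B$ with $|A'| \geq \gamma|A|$
and $|B'| \geq \gamma|B|$.

\begin{theorem}[Szemer\'edi \cite{Sze78}; see \cite{BGS26} for this form]
\label{thm:regularity}
For every $\gamma > 0$ and $q$ there is $k_0$ with the following property. Given
a graph on $n \geq k_0$ vertices and a partition of its vertices into at most
$q$ classes, there is a partition $V_0,\dotsc,V_k$ with $k \leq k_0$ such that
$|V_0| \leq \gamma n$, the sets $V_1,\dotsc,V_k$ have equal size and each lies
in one class, and all but at most $\gamma k^2$ of their pairs are
$\gamma$-regular.
\end{theorem}

The next lemma follows the preparation in \cite{BGS26}. We additionally keep the
directions of the edges and exclude paths of length 3.

\begin{lemma}
\label{lem:partition}
For every $0 < \epsilon < 1/2$ there is $k_0$ such that the following holds for
large $n$. Let $P$ be an $n$-element poset with an antichain $I$. There are a
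partition $B_0,\dotsc,B_k$ of $P$, with $k \leq k_0$ and $|B_0| \leq \epsilon
n$, and an acyclic digraph $R$ on $[k]$, with the properties below. We write $x
\to y$ when $x \in B_i$, $y \in B_j$, and $(i,j)$ is an arc of $R$, and we let
$G$ be the undirected graph of these pairs.
\begin{enumerate}
\item[(a)] If $x \to y$, then $y \not<_P x$. If moreover $y \in I$ then $x \in
  S^-$, and if $x \in I$ then $y \in S^+$.
\item[(b)] If $x \to y$, there is no directed path of length 2 or 3 from $x$ to
  $y$.
\item[(c)] One can assign a \emph{default} relation to each ordered pair
  $(B_i,B_j)$, $i,j \in [k]$, so that each $v \notin B_0$ has the default
  relation to all but at most $\epsilon n$ of its non-neighbors outside $B_0
  \cup \{v\}$.
\end{enumerate}
In particular, $G$ is triangle-free, $I$ is independent in $G$, and the vertices
of $B_0$ are isolated.
\end{lemma}
\begin{proof}
Let $\delta = \epsilon^2/20$ and $\gamma = \delta/2$. Take a linear extension
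that lists $S^-$, then $I$, then $S^+$. Cut it into $O(1/\delta)$ intervals of
length at most $\delta n$, each inside one of these three sets. Apply Theorem
\ref{thm:regularity} to the comparability graph, with the intervals as classes.
Put $(i,j)$ in $R$ when the interval of $V_i$ is strictly before that of $V_j$
and the pair is $\gamma$-regular with density in $[\delta,1-\delta]$. Then $R$
is acyclic. Two parts inside $I$ have density 0, so (a) holds for any choice of
subsets $B_i \subseteq V_i$.

Let $(i,j)$ be an arc. By regularity, fewer than $\gamma|V_j|$ elements of $V_j$
are above fewer than $\gamma|V_i|$ elements of $V_i$, and the symmetric
statement holds for $V_i$. Suppose $R$ has a directed path $i,p,q,j$. Most
elements of $V_p$ are above at least $\gamma|V_i|$ elements of $V_i$, and most
elements of $V_q$ are below at least $\gamma|V_j|$ elements of $V_j$. By
regularity of $(V_p,V_q)$, one of the former is below one of the latter.
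Transitivity now gives subsets of $V_i$ and $V_j$, of relative size at least
$\gamma$, with density 1. So $(i,j)$ is not an arc. For a path $i,p,j$, a single
element of $V_p$ has both properties and the conclusion is the same. This proves
(b).

For a regular pair in distinct intervals with density greater than $1-\delta$,
let the default be comparability in the order of the intervals. In all other
cases let it be incomparability. Consider pairs of elements outside $V_0$ whose
parts are not joined in $R$. The number of them that violate their default is at
most
\[
  \delta n^2/2 + \gamma n^2 + \delta n^2/2 \leq 2\delta n^2 ,
\]
where the terms account for pairs in one interval, irregular pairs, and regular
pairs. So at most $4\delta n/\epsilon = \epsilon n/5$ elements belong to more
than $\epsilon n$ violating pairs. Let $B_0$ consist of these elements and
$V_0$, and let $B_i = V_i \setminus B_0$.
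\end{proof}

\subsection{The Construction}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Choose $0 < \epsilon < 1/2$ with $H(\epsilon)+3\epsilon \leq \eta/2$. Let $P$ be
an $n$-element poset of width at least $w$, and choose an antichain $I$ of size
exactly $w$. Apply Lemma \ref{lem:partition}, and let $\lambda$ and $Z$ be as in
Section \ref{sec:graph} for the resulting graph $G$.

Say that two distinct elements of $Z$ \emph{conflict} if either
\begin{itemize}
\item they are comparable and lie in the same one of the sets $S^-,S^+$; or
\item they are incomparable, with one in $S^-$ and the other in $S^+$.
\end{itemize}
Choose a maximal matching of conflicting pairs. Let $J$ be the set of unmatched
elements of $Z$, and let $J^- = J \cap S^-$ and $J^+ = J \cap S^+$. By
maximality, $J^-$ and $J^+$ are antichains, and each element of $J^-$ is
comparable to each element of $J^+$. Since $S^-$ is a down-set, the element of
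$J^-$ is the smaller one.

By (a), an edge of $G$ has two possible relations: its endpoints are either
incomparable or comparable in the direction of the arc. For partners we can say
more.

\begin{claim}
\label{claim:three}
Suppose $v$ is adjacent to two partners $x,x'$. Of the four possibilities for
its relations to them, at least one is excluded by the directions of the arcs
and the relation between $x$ and $x'$.
\end{claim}
\begin{proof}[Proof of claim]
Being heavy, $x$ and $x'$ have a common neighbor $y \in I$.

Suppose $x,x' \in S^-$, so that $x \to y$ and $x' \to y$. If $x \to v \to x'$,
the path $x \to v \to x' \to y$ contradicts (b), and the same holds with $x,x'$
exchanged. Thus the two arcs at $v$ both enter $v$ or both leave it. The
partners are comparable, say $x <_P x'$. In the first case $x' <_P v$ forces $x
<_P v$, and in the second $v <_P x$ forces $v <_P x'$. The case $x,x' \in S^+$
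is symmetric.

Now suppose $x \in S^-$ and $x' \in S^+$, so that $x \to y \to x'$. If both arcs
at $v$ enter it, the path $x \to y \to x' \to v$ contradicts (b). If both leave
it, the path $v \to x \to y \to x'$ does. Acyclicity excludes $x' \to v \to x$.
Hence $x \to v \to x'$. The partners are incomparable, so $x <_P v <_P x'$ is
impossible.
\end{proof}

The \emph{template} of $P$ consists of its ground set, the partitions
$(S^-,I,S^+)$ and $(B_0,\dotsc,B_k)$, the digraph $R$, the default relations,
the matching, and the relation within each matched pair. Call the intersections
of the two partitions \emph{cells}. Up to renaming elements, a template is
determined by $k$, $R$, the defaults, the cell sizes, and the number of matched
pairs with each relation between each two cells. So there are $n^{O(1)}$
templates up to renaming, with the exponent depending only on $\epsilon$. Fix
one representative of each on $[n]$, and rename each poset to agree with its
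representative.

Consider one representative, and let $\cC$ be the set of posets assigned to it.
The template determines $G$, $I$, $Z$, the matching, and $J^-,J^+$. Fix a single
view for it by Lemma \ref{lem:view}. Modify this view by adding $B_0$ to $K(v)$
for each $v \notin B_0$, and setting $K(v) = B_0$ for each $v \in B_0$. Costs do
not change, because $B_0$ consists of isolated vertices. Everyone now sees
$B_0$, so a blind cycle of the new view avoids $B_0$ and is a blind cycle of the
old view. By Lemma \ref{lem:order}, the labels form a poset that is universal
for $\cC$.

We count the labels with a given name $v$. There are at most $64n$ choices for
the remaining data in items 1 and 3 of Definition \ref{def:label}. The sets $D$
and $U$ are determined by the relations of $v$ to $K(v)$, which we divide into
three groups.
\begin{itemize}
\item The relations to $B_0$ have at most $3^{\epsilon n} \leq 2^{2\epsilon n}$
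  possibilities. If $v \in B_0$, there is nothing else to count.
\item The relations to non-neighbors outside $B_0$ are determined by at most
  $\epsilon n$ exceptions to the defaults. This gives at most $\sum_{j \leq
  \epsilon n} \binom{n}{j}2^j \leq 2^{(H(\epsilon)+\epsilon)n}$ possibilities.
\item The relations to neighbors have at most $2^{\cost(v)}$ possibilities, by
  Claim \ref{claim:three} and $3 \leq 2^{8/5}$.
\end{itemize}
The disjoint union of these posets over all templates is universal for the
$n$-element posets of width at least $w$. For large $n$, its size is at most
\[
  n^{O(1)} \cdot 2^{\lambda n + n^{2/3} + (H(\epsilon)+3\epsilon)n}
  \leq 2^{w(n-w)/n + \eta n} . \qedhere
\]
\end{proof}

\subsection{The Lower Bound and Smaller Widths}

The matching lower bound is the usual counting argument.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Every set of comparisons from $[w]$ to $[n] \setminus [w]$ defines a poset in
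which $[w]$ is an antichain. There are $2^{w(n-w)}$ such posets, and each is
determined by its embedding into a universal poset $Q$. Hence $|Q|^n \geq
2^{w(n-w)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:narrow}]
The lower bound follows from $u(n,w) \geq u(n,\lceil n/2 \rceil)$. For the upper
bound, add $n-2w$ isolated elements. The resulting poset has $2(n-w)$ elements
and width at least $n-w$, so Theorem \ref{thm:main} applies.
\end{proof}

\section{Discussion and Open Problems}

\subparagraph*{Unrestricted width.} Our proof uses the antichain twice. It
supplies $n/2$ elements that can share comparisons in rule 4, and it ensures
that a path of labels visits at most one of them. The second property fails for
a set that merely has $o(n^2)$ comparable pairs, as the opening example shows.
Theorem \ref{thm:main} implies that any improvement to the exponent in the
counting bound must use posets whose width is less than $n/2$ by a linear
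amount.

\begin{question}
Is $u(n,1) = 2^{n/4+o(n)}$?
\end{question}

\subparagraph*{Lower-order terms.} The random view loses only $n^{2/3}$ bits,
and the rest of our error comes from the regular partition and the templates.
Without transitivity, the error can be made $O(n^{3/4}\log^2 n)$ \cite{BEGS21}.

\begin{question}
Does Theorem \ref{thm:main} hold with error $O(n^{1-c})$ for some constant $c >
0$?
\end{question}

\begin{thebibliography}{BEGS21}

\bibitem[BEGS21]{BEGS21}
M.~Bonamy, L.~Esperet, C.~Groenland, and A.~Scott.
Optimal labelling schemes for adjacency, comparability, and reachability.
In \emph{STOC}, 2021. arXiv:2012.01764.

\bibitem[BGN25]{BGN25}
P.~Bastide, C.~Groenland, and R.~Nenadov.
Smaller universal posets. arXiv:2509.17820, 2025.

\bibitem[BGS26]{BGS26}
J.~Balogh, R.~I.~Garcia, and M.~Sales.
Even smaller universal posets. arXiv:2607.12980, 2026.

\bibitem[Ham10]{Ham10}
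J.~D.~Hamkins.
What is the minimal size of a partial order that is universal for all partial
orders of size $n$? MathOverflow, 2010.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem[KNR92]{KNR92}
S.~Kannan, M.~Naor, and S.~Rudich.
Implicit representation of graphs.
\emph{SIAM J. Discrete Math.}, 5(4):596--603, 1992.

\bibitem[KR75]{KR75}
D.~J.~Kleitman and B.~L.~Rothschild.
Asymptotic enumeration of partial orders on a finite set.
\emph{Trans. Amer. Math. Soc.}, 205:205--220, 1975.

\bibitem[Moo65]{Moon65}
J.~W.~Moon.
On minimal $n$-universal graphs.
\emph{Proc. Glasgow Math. Assoc.}, 7(1):32--33, 1965.

\bibitem[Sze78]{Sze78}
E.~Szemer\'edi.
Regular partitions of graphs.
In \emph{Probl\`emes combinatoires et th\'eorie des graphes}, pages 399--401.
CNRS, 1978.

\end{thebibliography}

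\end{document}
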